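\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F(\mathcal H)}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Poisson boundaries of random words on full Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH$ be a separable Hilbert space with $\dim\HH>1$. A probability measure $\mu$ on the words in an orthonormal basis of $\HH$ defines a Markov operator $P_\mu(x)=\sum_w\mu(w)l_w^*xl_w$ on $B(\FF)$, where $l_w$ is a product of left creation operators. Bhat, Bikram, De and Rakshit treated measures on single letters. We prove that the Poisson boundary of $P_\mu$ is an injective factor of type $III$ unless the words in the support of $\mu$ commute. It is not of type $III_0$ if $\mu$ has finite first moment or finite entropy. Both conditions are optimal: under any weaker moment condition, continuum many factors of type $III_0$ occur. Every type $III_\lambda$, $0\le\lambda\le1$, occurs in every dimension, but not every injective factor of type $III$ occurs. As an application we obtain random walks on free groups whose Poisson boundaries are of type $III_0$.
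\end{abstract}

\maketitle

\section{Introduction}

We determine the types of the factors that arise as non-commutative Poisson boundaries when a random word in the creation operators acts on the full Fock space.

We start with the general notion. A Markov operator on a von Neumann algebra $N$ is a normal unital completely positive (UCP) map $P:N\to N$. Its fixed points form the range $H^\infty(N,P)$ of a UCP projection of $N$. The Choi--Effros product \cite{CE} makes this range a von Neumann algebra, the Poisson boundary of $P$ in the sense of Izumi \cite{Iz04}. Arveson observed that it is the fixed point algebra of the minimal dilation of $P$; see \cite{Iz12}. For the Markov operator on $B(\ell^2(\Gamma))$ induced by a random walk on a countable group $\Gamma$, Izumi identified it with the crossed product of the classical Poisson boundary by $\Gamma$ \cite[Theorem 4.1]{Iz04}.

Let $\HH$ have an orthonormal basis $\{e_i:i\in\Theta\}$, where $\Theta=\{1,\dots,n\}$ with $n>1$, or $\Theta=\N$. Let $l_i$ be the left creation operators on the full Fock space $\FF$. Bhat, Bikram, De and Rakshit \cite{BBDR} considered
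\[
P_\omega(x)=\sum_{i\in\Theta}\omega_i\,l_i^*xl_i
\]
for a strictly positive probability vector $\omega$. Their main theorem says that the Poisson boundary is an injective factor of type $III$, generated by a Cuntz algebra. When $\dim\HH<\infty$, they show that it is of type $III_\lambda$ with $\lambda>0$ algebraic, and they compute $\lambda$ from the closed group generated by the $\omega_i$. As they point out, this classification is also accessible through \cite{Iz93}. For $\dim\HH=\infty$ the type can be read off from Thomsen's work on KMS states of $\mathcal O_\infty$ \cite[Example 3.6]{Th}: every $\lambda\in(0,1]$ occurs, and $\lambda=0$ does not. The peripheral boundary of $P_\omega$ is studied in \cite{Gh}.

Type $III_0$ is absent from the known results on classical boundaries as well. Izumi, Neshveyev and Okayasu \cite{INO} excluded it for non-degenerate, finitely supported random walks on hyperbolic groups. Bowen and Nevo \cite{BN} raised the question whether it can occur for a symmetric random walk on a countable group. It does occur for KMS states on Cuntz--Pimsner algebras \cite{Iz18}, and for stationary actions built as extensions of actions of type $III_1$ \cite{AB}. We know of no earlier random walk on a group or a free semigroup with a Poisson boundary of type $III_0$.

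Our setting is the following. Let $\Lambda$ be the free monoid of words in $\Theta$. For $w=i_1\cdots i_k$ put $|w|=k$ and $l_w=l_{i_k}\cdots l_{i_1}$. For an arbitrary probability measure $\mu$ on $\Lambda$, let
\[
P_\mu(x)=\sum_{w\in\Lambda}\mu(w)\,l_w^*xl_w,\qquad H^\infty_\mu=H^\infty\big(B(\FF),P_\mu\big).
\]
Call $\mu$ \emph{non-elementary} if its support contains words $u,v$ with $uv\ne vu$. In the elementary case $H_\mu^\infty$ is of type $I$ (Remark \ref{elementary}). A \emph{prefix code} is a set of non-empty words none of which is a prefix of another. The operators $P_\omega$ correspond to the prefix code $\Theta$.

Our first result collects Theorems \ref{factor}, \ref{notzero} and \ref{prefix}.

\begin{main}\label{A}
If $\mu$ is non-elementary, then $H^\infty_\mu$ is an injective factor of type $III$. If moreover
\[
\sum_w\mu(w)|w|<\infty\quad\text{or}\quad-\sum_w\mu(w)\log\mu(w)<\infty,
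\]
then it is of type $III_\lambda$ for some $\lambda\in(0,1]$.

When the support of $\mu$ is a prefix code, let $G$ be the closed subgroup of $\R_+^*$ generated by the non-zero values of $\mu$. Then the type is $III_\lambda$ if $G=\lambda^\Z$ with $0<\lambda<1$, and $III_1$ if $G=\R_+^*$.
\end{main}

Neither finiteness condition can be weakened at all (Theorems \ref{zero} and \ref{full}). Here $T(M)$ denotes Connes' $T$ invariant.

\begin{main}\label{B}
Let $\dim\HH>1$. Let $Q$ be a non-cyclic subgroup of $\tau\mathbb Q$ for some $\tau>0$, and let $\Phi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\Phi(s)/s\to0$ as $s\to\infty$. There is a probability measure $\mu$ on $\Lambda$ such that
\[
\sum_w\mu(w)\big[\Phi(|w|)+\Phi(-\log\mu(w))\big]<\infty
\]
and $H^\infty_\mu$ is a factor of type $III_0$ with $T(H^\infty_\mu)=Q$. If the moment bound is dropped, $\mu$ can be chosen with full support.
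\end{main}

So every type $III_\lambda$, $0\le\lambda\le1$, occurs already for $\HH=\mathbb C^2$. For $\lambda>0$ the injective factor of type $III_\lambda$ with separable predual is unique \cite{Co,Ha}. All these factors therefore occur, together with continuum many of type $III_0$. This suggests a question.

\begin{question}\label{Q}
Is every injective factor of type $III$ with separable predual isomorphic to some $H^\infty_\mu$?
\end{question}

The answer is negative (Theorem \ref{omit}).

\begin{main}\label{C}
There is an injective factor of type $III_0$ with separable predual that is not isomorphic to $H^\infty_\mu$ for any $\HH$ and any $\mu$.
\end{main}

The construction behind Theorem \ref{B} also applies to groups (Theorem \ref{full}).

\begin{main}\label{D}
Let $2\le d<\infty$ and let $Q$ be as in Theorem \ref{B}. The free group $F_d$ carries a fully supported probability measure whose Poisson boundary action is of type $III_0$, with $T$ invariant $Q$.
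\end{main}

Three points are left open. We do not characterize the factors of type $III_0$ that occur. We compute $\lambda$ in Theorem \ref{A} only for prefix codes. Finally, our construction does not make the measure in Theorem \ref{D} symmetric, so it settles the question of Bowen and Nevo only without the symmetry requirement.

The article is arranged as follows. Section 2 fixes notation. Section 3 realizes $H^\infty_\mu$ as an algebra of random operators and proves that it is a factor of type $III$. Section 4 describes its modular data and proves a counting lemma, on which both Theorem \ref{A} and Theorem \ref{C} depend. Section 5 completes the proof of Theorem \ref{A}. Section 6 constructs the examples of type $III_0$. Section 7 answers Question \ref{Q}, and Section 8 deals with full support and free groups.

\section{Fock spaces and random words}

This section sets up notation and records the facts about random words that we need.

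Let $\Omega$ be the vacuum vector of $\FF=\bigoplus_{n\ge0}\HH^{\otimes n}$. The vectors $e_w=l_w\Omega$, $w\in\Lambda$, form an orthonormal basis, and $l_we_v=e_{vw}$. The right creation operators act by $r_ie_v=e_{iv}$. The monoid $\Lambda$ acts by prefixing on the space $\Theta^\N$ of infinite words, and $[w]$ denotes the cylinder $w\Theta^\N$. We write $w\nu$ for the image of a measure $\nu$ under $w$, and $f*\nu=\sum_wf(w)\,w\nu$ for $f\in\ell^1(\Lambda)$.

Deleting the mass of $\mu$ at the empty word and renormalizing affects neither $H^\infty_\mu$ nor the conditions in Theorem \ref{A}. In Sections 2--7 we therefore assume that the empty word has mass zero. Apart from Remark \ref{elementary}, we also assume that $\mu$ is non-elementary.

Let $g=(g_1,g_2,\dots)$ have law $\PP=\mu^{\N}$, and let $S$ be the shift on such sequences. Put
\[
w_n=g_1\cdots g_n,\qquad \xi_n=g_{n+1}g_{n+2}\cdots\in\Theta^\N .
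\]
The law $\bar\nu$ of $\xi_0$ is the \emph{hitting measure}. Since $|w_n|\ge n$, it is the only probability measure on $\Theta^\N$ with $\mu*\bar\nu=\bar\nu$.

\begin{lemma}\label{atom}
The measure $\bar\nu$ has no atoms. In particular, almost surely no $\xi_n$ is eventually periodic.
\end{lemma}

\begin{proof}
Suppose that $\zeta$ is an atom of maximal mass. The equation $\mu*\bar\nu=\bar\nu$ shows that, for each $u$ in the support of $\mu$, we have $\zeta=u\zeta'$ with $\zeta'$ another atom of maximal mass. So $\zeta$ begins with both $uv$ and $vu$ for all $u,v$ in the support. This forces $uv=vu$, a contradiction.
\end{proof}

A function $h$ on $\Lambda$ is \emph{harmonic} if $h(v)=\sum_w\mu(w)h(vw)$ for all $v$. We use the following result of Forghani and Tiozzo, who attribute this case to Forghani and Kaimanovich.

\begin{theorem}[{\cite[Theorem 1.1]{FT}}]\label{FT}
Suppose that $\mu(i)>0$ for all $i\in\Theta$ and that $\sum_w\mu(w)\log|w|<\infty$. Then $(\Theta^\N,\bar\nu)$ is the Poisson boundary of the random walk. That is, $f\mapsto\big(\int f\,d(v\bar\nu)\big)_{v\in\Lambda}$ is an isometry from $L^\infty(\bar\nu)$ onto the bounded harmonic functions.
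\end{theorem}

The conclusion fails for some heavy-tailed measures \cite{CF}. For general $\mu$ we shall therefore work with an abstract boundary.

\begin{remark}\label{elementary}\rm
If $\mu$ is the point mass at the empty word, then $H^\infty_\mu=B(\FF)$. Any other elementary $\mu$ is supported on powers of one word $v$, with exponents of greatest common divisor $1$. For $x\in H^\infty_\mu$, the sequences $n\mapsto\langle xe_{uv^n},e_{u'v^n}\rangle$ are then constant, by the Choquet--Deny theorem. Hence $H^\infty_\mu$ consists of the Toeplitz operators $\{x:l_v^*xl_v=x\}$, and it is isomorphic to $L^\infty(\mathbb T)\,\bar\otimes\,B(\ell^2)$.
\end{remark}

\section{$H^\infty_\mu$: a factor of type $III$}

In this section we give a concrete model of $H^\infty_\mu$, find a Cartan subalgebra in it, and deduce the first assertion of Theorem \ref{A}. The model adapts the dilation and crossed product descriptions of \cite{Iz04,Iz12}.

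Let $O(g)=\{v\xi_n:v\in\Lambda,\ n\ge0\}$ be the set of infinite words that share a tail with $\xi_0$. Then $O(Sg)=O(g)$. By Lemma \ref{atom}, the formula $V_ne_v=\delta_{v\xi_n}$ defines isometries $V_n=V_n(g):\FF\to\ell^2(O(g))$. They satisfy
\[
V_n=V_{n+1}l_{g_{n+1}},\qquad V_n(g)=V_0(S^ng),\qquad V_nV_n^*\uparrow1 .
\]
Let $\MM$ be the von Neumann algebra of essentially bounded measurable fields $a(g)\in B(\ell^2(O(g)))$ with $a(Sg)=a(g)$ almost surely. It acts on a separable Hilbert space.

\begin{proposition}\label{model}
The map $\Pi(a)=\EE[V_0^*aV_0]$ is a $*$-isomorphism from $\MM$ onto $H^\infty_\mu$.
\end{proposition}

\begin{proof}
For $a\in\MM$, shift invariance and independence give
\[
\EE[V_0^*aV_0\mid g_1,\dots,g_n]=l_{w_n}^*\Pi(a)l_{w_n}.
\]
Taking $n=1$ shows that $\Pi(a)\in H^\infty_\mu$. By martingale convergence, the right side tends weakly to $V_0^*aV_0$ almost surely.

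Conversely, let $x\in H^\infty_\mu$. Then $V_0^*(V_nxV_n^*)V_0=l_{w_n}^*xl_{w_n}$ is a bounded martingale. After a shift, we see that $V_k^*(V_nxV_n^*)V_k$ converges weakly almost surely for every $k$. Hence the weak limit $\Xi(x)=\lim_nV_nxV_n^*$ exists and lies in $\MM$.

A martingale has constant expectation, so $\Pi\Xi(x)=x$. The fields $\Xi\Pi(a)$ and $a$ have the same compression by $V_0$. By shift invariance they have the same compression by each $V_k$, so they are equal. Both $\Pi$ and $\Xi$ are UCP, and a unital complete order isomorphism of $C^*$-algebras is a $*$-isomorphism.
\end{proof}

Let $\DD\subset\MM$ consist of the fields that are diagonal in the basis $(\delta_\zeta)_{\zeta\in O(g)}$. The formula $s_i\delta_\zeta=\delta_{i\zeta}$ defines isometries $s_i\in\MM$ that normalize $\DD$. They satisfy $\sum_is_is_i^*=1$ and $\Pi(s_i)=r_i$. We write $s_w=s_{i_1}\cdots s_{i_k}$ for $w=i_1\cdots i_k$.

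\begin{proposition}\label{cartan}
The algebra $\MM$ is a factor. It is generated by $\DD$ and the $s_i$, and $\DD$ is a Cartan subalgebra.
\end{proposition}

\begin{proof}
The projections $s_ws_w^*\in\DD$ separate the points of each $O(g)$, so $\DD$ is maximal abelian. A central element is thus diagonal. It also commutes with the $s_i$, so it is a scalar in almost every fibre. This scalar is constant because $S$ is ergodic.

Taking diagonal parts defines a faithful normal conditional expectation $E:\MM\to\DD$. Let $\mathcal N$ be generated by $\DD$ and the $s_i$, and let $\psi$ be a faithful normal state on $\DD$. The modular group of $\psi\circ E$ fixes $\DD$ and maps $s_i$ into $s_i\DD$. By Takesaki's theorem there is a conditional expectation $E'$ onto $\mathcal N$ with $EE'=E$. For $a\in\MM$, the element $a'=a-E'(a)$ satisfies $E(s_v^*a's_w)=0$ for all $v,w$. Hence all the matrix entries $\langle a'\delta_{w\xi_n},\delta_{v\xi_n}\rangle$ vanish, and $a\in\mathcal N$.
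\end{proof}

Write $\DD=L^\infty(X,m)$, where $(X,m)$ is a standard finite measure space. The maps $f\mapsto s_i^*fs_i$ are implemented by non-singular injections $b\mapsto ib$ whose images partition $X$. This gives an action of $\Lambda$ on $X$ and an equivariant map $X\to\Theta^\N$. By \cite{FM}, $\MM$ is the (possibly twisted) von Neumann algebra of the ergodic equivalence relation
\[
\mathcal R=\{(vb,wb):v,w\in\Lambda,\ b\in X\}.
\]

The normal homomorphism $f\mapsto\langle f(g)\delta_{\xi_0},\delta_{\xi_0}\rangle$ from $\DD$ to $L^\infty(\PP)$ is implemented by an $X$-valued random variable $b_0$ lying over $\xi_0$. Let $\nu\ll m$ be its law, and put $b_n=b_0\circ S^n$. Shift invariance of the fields gives
\begin{equation}\label{walk}
b_0=w_nb_n,\qquad \mu*\nu=\nu,
\end{equation}
and $b_n$ is independent of $g_1,\dots,g_n$.

For $f\in\DD$, the operator $\Pi(f)$ is diagonal with entries $\int f\,d(v\nu)$. Every diagonal element of $H^\infty_\mu$, that is, every bounded harmonic function, arises from exactly one $f$. So $X$ is the classical Poisson boundary, and a set is $m$-null exactly when it is $v\nu$-null for all $v$. Under the hypotheses of Theorem \ref{FT} we have $(X,\nu)=(\Theta^\N,\bar\nu)$.

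The next proof is an instance of the known principle that stationarity excludes an infinite invariant measure; compare \cite{AB}.

\begin{theorem}\label{factor}
$H^\infty_\mu$ is an injective factor of type $III$.
\end{theorem}

\begin{proof}
It is a factor by Propositions \ref{model} and \ref{cartan}. It is injective because it is the range of a UCP projection of $B(\FF)$.

If it were semifinite, $\mathcal R$ would preserve a $\sigma$-finite measure $\beta\sim m$. Put $h=d\nu/d\beta$ and $h_w=d(w\nu)/d\beta$. Then $h=\sum_w\mu(w)h_w$. For the strictly convex function $\Psi(s)=s^2/(1+s)$, invariance of $\beta$ gives $\int\Psi(h_w)\,d\beta=\int\Psi(h)\,d\beta\le1$. So equality holds in Jensen's inequality, and $w\nu=\nu$ for all $w$ in the support of $\mu$. Then $\xi_0=www\cdots$ almost surely, contrary to Lemma \ref{atom}.
\end{proof}

\begin{coro}\label{recode}
Let $\iota$ map the letters of a second alphabet bijectively onto a prefix code in $\Lambda$, and extend $\iota$ to words. For every non-elementary measure $\mu$ on the words of the second alphabet, $H^\infty_{\iota\mu}\cong H^\infty_\mu$.
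\end{coro}

\begin{proof}
The map $\iota$ is injective on finite and on infinite words. The subsets $\iota(O(g))\subset O(\iota g)$ are shift invariant, so they define a non-zero projection in the model of $H^\infty_{\iota\mu}$. The corresponding corner is the model of $H^\infty_\mu$. A factor of type $III$ with separable predual is isomorphic to each of its non-zero corners.
\end{proof}

\section{Modular theory}

We now express the invariants of $H^\infty_\mu$ through a Radon--Nikodym cocycle. We then compare this cocycle with the Green function of the walk.

Choose a set $X_0\subset X$ that carries $\nu$ and on which $\nu\sim m$. Replace $m$ by an equivalent finite measure that equals $\nu$ on $X_0$, and put
\[
c(w,b)=\log\frac{d(wm)}{dm}(wb).
\]
Then $c(vw,b)=c(v,wb)+c(w,b)$ and $m(wA)=\int_Ae^{-c(w,b)}dm(b)$. The logarithmic Radon--Nikodym cocycle of $\mathcal R$ takes the value $c(v,b)-c(w,b)$ at $(vb,wb)$. The maps
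\[
w(b,s)=(wb,\,s-c(w,b))
\]
define an action of $\Lambda$ on $X\times\R$ by injections that preserve $\widetilde m=e^{-s}dm\,ds$.

We use three standard facts; see \cite{FM} and \cite[Chapter XIII]{Ta}.
\begin{itemize}
\item[(M1)] A number $t$ lies in $T(H^\infty_\mu)$ if and only if there is a measurable $f:X\to\mathbb T$ with $f(wb)=e^{itc(w,b)}f(b)$ for all $w$ and almost all $b$.
\item[(M2)] If $H^\infty_\mu$ is of type $III_0$, then for each $r\neq0$ there is a non-null set $A$ such that the cocycle of $\mathcal R|_A$ avoids a neighbourhood of $r$.
\item[(M3)] With a suitable choice of orientation, the flow of weights is the flow $(Y,\theta)$ induced by translation in $s$ on the space of ergodic components of $\Lambda\curvearrowright X\times\R$.
\end{itemize}
By Fubini's theorem, the quotient map in (M3) has the form $(b,s)\mapsto\theta_sy(b)$, where
\begin{equation}\label{ymap}
y(wb)=\theta_{c(w,b)}\,y(b).
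\end{equation}

Let $U(w)=\sum_{n\ge0}\mu^{*n}(w)$ be the probability that the walk visits $w$. Call a pair $(w,b)$ \emph{admissible} if $U(w)>0$ and $b\in X_0$. By \eqref{walk} we have $U(w)\,w\nu\le\nu$. Thus, up to null sets, admissible pairs satisfy $wb\in X_0$ and
\[
p(w,b):=U(w)e^{c(w,b)}\le1 .
\]
Put $c_n=c(w_n,b_n)$, $p_n=p(w_n,b_n)$ and $d_n=-\log U(w_n)$. Since $U(w)\le\bar\nu[w]$, Lemma \ref{atom} gives
\begin{equation}\label{green}
c_n=d_n+\log p_n\le d_n,\qquad d_n\to\infty\quad\text{almost surely}.
\end{equation}
For any measurable set $\mathcal E$ of admissible pairs, a change of variables gives
\begin{equation}\label{count}
\begin{aligned}
\sum_{n\ge0}\PP\big((w_n,b_n)\in\mathcal E\big)&=\sum_wU(w)\,\nu\{b:(w,b)\in\mathcal E\}\\
&=\int\sum_{(w,b)\in\mathcal E,\ wb=b'}p(w,b)\,d\nu(b').
\end{aligned}
\end{equation}
A point $b'$ has at most one factorization $b'=wb$ for each value of $|w|$. The next lemma gives a similar bound in which the cocycle replaces the length. It needs no assumption on moments.

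\begin{lemma}\label{mult}
For every $\delta>0$ there are a set $K\subset X_0$ with $\nu(K)>1-\delta$ and a number $N_K<\infty$ with the following property. For almost every $b'$ and every interval $J$ of length one, at most $N_K$ factorizations $b'=wb$ satisfy $b\in K$ and $c(w,b)\in J$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{finite}
\#\{w\in\Lambda:|c(w,b)|\le1\}<\infty\quad\text{for $\nu$-almost every }b .
\end{equation}
Fix an integer $r\ge2$. The set $Z_r=X\times[-r,r]$ has finite $\widetilde m$-measure. A \emph{child} of $z\in Z_r$ is a point $wz\in Z_r$, with $w$ non-empty, such that $w'z\notin Z_r$ for every non-empty proper suffix $w'$ of $w$. A child determines both $w$ and $z$. Since $\Lambda$ preserves $\widetilde m$, every measurable $C\subset Z_r$ satisfies
\[
\int_{Z_r}\#\{\text{children of $z$ in $C$}\}\,d\widetilde m(z)\le\widetilde m(C).
\]
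Taking $C=Z_r$ shows that almost every point has finitely many children. Now let $C$ be the set of points with infinitely many descendants. Almost every point of $C$ has a child in $C$, and by the inequality it has exactly one. So almost every point of $Z_r$ has either finitely many descendants or exactly one infinite line of descendants.

Call a left-infinite word $\cdots i_2i_1$ a \emph{ray at $b$} if $\liminf_n|c(i_n\cdots i_1,b)|<\infty$. Two rays at $b$ give two infinite lines of descendants of $(b,s)$, for all $|s|\le1$, once $r$ is large. Hence almost every $b$ has at most one ray.

Let $X'$ be the set of points that have a ray. A ray at $wb$, followed by $w$, is a ray at $b$. So the events $\{b_n\in X'\}$ increase with $n$. They have equal probabilities, so ergodicity of $S$ gives $\nu(X')\in\{0,1\}$. Suppose that $\nu(X')=1$, and take non-commuting $u,v$ in the support of $\mu$. For $\nu$-almost every $b$, both $uvb$ and $vub$ lie in $X'$. Then $b$ has a ray ending in $uv$ and a ray ending in $vu$, which is impossible. Thus $\nu(X')=0$. For $r=2$, it follows that $(b,s)$ has finitely many descendants for $\nu$-almost every $b$ and almost every $|s|\le1$. This proves \eqref{finite}.

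Choose $K$ and $N_K$ so that the cardinality in \eqref{finite} is at most $N_K$ on $K$. Given finitely many factorizations as in the statement, let $b'=w_*b_*$ be the one with the longest word. Each of them has $w_*=ww'$ and $b=w'b_*$ for some $w'$, and
\[
|c(w',b_*)|=|c(w_*,b_*)-c(w,b)|\le1 .
\]
Distinct words $w$ give distinct words $w'$, so there are at most $N_K$ factorizations.
\end{proof}

\section{Type decomposition under a moment condition}

Here we complete the proof of Theorem \ref{A}. The main point is that either finiteness condition keeps $p_n$ away from zero most of the time.

\begin{lemma}\label{tight}
Suppose that $\mu$ has finite first moment or finite entropy. There is $C>0$ such that, for every measurable $A\subset X_0$,
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\PP\big(b_0\in A,\ p_n<e^{-C}\big)\le\frac{\nu(A)}{10}.
\]
\end{lemma}

\begin{proof}
If the first moment is finite, there is a constant $L$ such that almost surely $|w_n|\le Ln$ for all large $n$. By \eqref{count},
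\[
\sum_{n\le N}\PP\big(b_0\in A,\ p_n<e^{-C},\ |w_n|\le LN\big)\le e^{-C}(LN+1)\nu(A).
\]
It suffices to take $e^{C}\ge10L$.

Suppose instead that the entropy is finite. We have $c_n\le d_n\le-\sum_{j\le n}\log\mu(g_j)$. Also $\EE\, e^{-c_n}=\EE\,\nu(w_nX_0)\le1$, so $\PP(c_n<-n)\le e^{-n}$. Hence there is a constant $L$ such that almost surely $|c_n|\le Ln$ for all large $n$. Take $K$ from Lemma \ref{mult} with $\delta=1/20$. By \eqref{count},
\[
\sum_{n\le N}\PP\big(b_0\in A,\ p_n<e^{-C},\ b_n\in K,\ |c_n|\le LN\big)\le e^{-C}N_K(2LN+1)\nu(A).
\]
Since $S$ is mixing, $\PP(b_0\in A,\ b_n\notin K)$ tends to a limit that is at most $\nu(A)/20$. It suffices to take $e^C\ge40LN_K$.
\end{proof}

\begin{theorem}\label{notzero}
If $\mu$ has finite first moment or finite entropy, then $H^\infty_\mu$ is not of type $III_0$.
\end{theorem}

\begin{proof}
Take $C$ from Lemma \ref{tight}. By that lemma with $A=X_0$, and by \eqref{green}, there are $q\in\N$ and $C'<\infty$ with
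\[
\PP(C+1\le c_q\le C')>\tfrac12 .
\]
Put $J=[1,C+C']$, and suppose that the type is $III_0$.

We claim that the cocycle avoids $J$ on $\mathcal R|_A$ for some non-null $A\subset X_0$. For $r\in J$, (M2) gives a non-null set $A_r$ on which the cocycle avoids an interval $(r-2\eps_r,r+2\eps_r)$. By ergodicity, every non-null set has a non-null subset that is carried into $A_r$ by a partial map of $\mathcal R$ whose cocycle oscillates by less than $\eps_r$. On this subset the cocycle avoids $(r-\eps_r,r+\eps_r)$. Finitely many such intervals cover $J$, so the claim follows by shrinking $X_0$ finitely many times.

Now compare the points $b_0=w_nb_n$ and $b_n'=w_nb_{n+q}$, and put $p_n'=p(w_n,b_{n+q})$. Since $b_n=g_{n+1}\cdots g_{n+q}b_{n+q}$, these points are $\mathcal R$-equivalent. The cocycle between them equals
\begin{equation}\label{value}
\log p_n-\log p_n'+c_q\circ S^n .
\end{equation}
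It lies in $J$ whenever $p_n,p_n'\ge e^{-C}$ and $C+1\le c_q\circ S^n\le C'$.

Given $g_1,\dots,g_n$, the variables $b_n$ and $b_{n+q}$ both have law $\nu$. So Lemma \ref{tight} also holds for $(b_n',p_n')$ in place of $(b_0,p_n)$. Moreover, by martingale convergence,
\[
\PP(b_0\in A,\ b_n'\notin A)\le2\,\EE\big|1_A(b_0)-w_n\nu(A)\big|\longrightarrow0 .
\]
Finally, by mixing, $\PP(b_0\in A,\ C+1\le c_q\circ S^n\le C')$ has a limit larger than $\nu(A)/2$.

Consider the event that $b_0,b_n'\in A$ and \eqref{value} lies in $J$. By these estimates, the Ces\`aro averages of its probability have lower limit at least $(\frac12-\frac2{10})\nu(A)>0$. This contradicts the choice of $A$.
\end{proof}

By Corollary \ref{recode}, the next statement reduces to the case $\mu=\omega$. That case is covered by \cite{BBDR} together with \cite{Th}, and we include a short proof for completeness.

\begin{theorem}\label{prefix}
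If the support of $\mu$ is a prefix code, then the flow of weights of $H^\infty_\mu$ is the translation flow on $\R/\log G$. Every type $III_\lambda$ with $0<\lambda\le1$ arises in this way, for every $\HH$.
\end{theorem}

\begin{proof}
We may assume that $\mu=\omega$. Then $X=\Theta^\N$, $\nu=\omega^\N$ and $c(i,b)=-\log\omega_i$. Let $F\in L^\infty(X\times\R)$ be $\Lambda$-invariant, and put $\phi(s)=\int F(b,s)\,d\nu(b)$. Then $\phi(s)=\sum_i\omega_i\phi(s-\log\omega_i)$. By the Choquet--Deny theorem, $\phi$ is invariant under $\log G$. Hence $\EE[F(b_0,s)\mid g_1,\dots,g_n]=\phi(s+c_n)=\phi(s)$, and so $F(b,s)=\phi(s)$. Conversely, every $\log G$-invariant function of $s$ is $\Lambda$-invariant. This identifies the flow.

Given $0<\lambda<1$, define a vector $\omega$ on $\N$ recursively:
\begin{equation}\label{greedy}
\omega_i=\text{the largest power of $\lambda$ that is strictly less than }1-\sum_{j<i}\omega_j .
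\end{equation}
Each step multiplies the remainder by at most $1-\lambda$. So $\omega$ is a probability vector with exponential decay. Since $\omega_1=\lambda$, we have $G=\lambda^\Z$. The prefix code $i\mapsto1^{i-1}2$ transfers this example to any alphabet. The vector $(\frac13,\frac23)$ gives type $III_1$.
\end{proof}

\section{Factors of type $III_0$}

This section proves the first assertion of Theorem \ref{B}. We build the hitting measure first, by rounding the probabilities of longer and longer blocks into sparser and sparser groups. We then find a random walk that produces this measure. Starting from the hitting measure is the strategy of Connell and Muchnik \cite{CM}, and the walk is obtained from the splitting technique of Nummelin \cite{Nu}.

We work with the alphabet $\N$, and $\|w\|$ denotes the sum of the letters of $w$. Write
\[
Q=\bigcup_{k\ge0}\frac{2\pi}{L_k}\Z,\qquad L_k>0,\quad L_{k+1}/L_k\in\{2,3,\dots\}.
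\]
Put $\lambda_k=e^{-L_k}$, $\gamma_0=1$ and $\gamma_k=\lambda_1\cdots\lambda_k$. After passing to a concave majorant and adding a logarithm, we may assume that $\Phi$ is concave and that $\Phi(s)\ge\log(e+s)$. Then $\Phi$ is subadditive, and it is still $o(s)$.

We shall choose integers $1=n_0<n_1<\cdots$. The \emph{level} $\kappa(u)$ of a non-empty word $u$ is the largest $k$ such that the last letter of $u$ is at least $n_k$. Let $\A_k$ be the prefix code of words whose last letter is at least $n_k$ and whose other letters are less than $n_k$. Thus $\A_0=\N$.

We shall also choose strictly positive probability vectors $\omega_k$ on $\A_k$ whose values generate the group $\lambda_k^\Z$. Let $\omega_0$ be given by \eqref{greedy} with $\lambda=\lambda_0$. Suppose that $\omega_{k-1}$ has been chosen. For a candidate $n_k$, put
\[
\eps_k=\omega_{k-1}\{u:\kappa(u)\ge k\}.
\]
This number is positive and tends to $0$ as $n_k\to\infty$. Each $u\in\A_k$ is uniquely a product $u_1\cdots u_j$ of words in $\A_{k-1}$, of which only the last has level at least $k$. The formula
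\[
\widetilde\omega_k(u)=\omega_{k-1}(u_1)\cdots\omega_{k-1}(u_j)
\]
defines a probability vector on $\A_k$.

\begin{lemma}\label{round}
Suppose that $n_k\ge n_{k-1}+2$ and $\eps_k^{-1}\ge3+\lambda_k^{-1}$. Then there is a probability vector $\omega_k$ on $\A_k$ whose values generate $\lambda_k^\Z$, such that
\[
\lambda_k\widetilde\omega_k\le\omega_k\le\lambda_k^{-1}\widetilde\omega_k .
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_k$ and $\widetilde\omega=\widetilde\omega_k$. Let $\omega^-(u)$ be the largest power of $\lambda$ not exceeding $\widetilde\omega(u)$. Put $\omega^+=\lambda^{-1}\omega^-$ and $\Delta=\omega^+-\omega^-$. We shall take $\omega_k(u)\in\{\omega^-(u),\omega^+(u)\}$, which gives the stated bounds.

The values of $\widetilde\omega$ generate $\lambda_{k-1}^\Z$, so they are not all powers of $\lambda$. Therefore $\sum\omega^-<1<\sum\omega^+$. Let $i=n_{k-1}$ and $j=i+1$. For $u\in\A_k$, the words $u'=iju$ and $u''=jiu$ lie in $\A_k$ and have the same weight. Choose $u$ so that $\Delta(u')$ is smaller than both $1-\sum\omega^-$ and $\sum\omega^+-1$. Round $u'$ down and $u''$ up. This ensures that the values generate $\lambda^\Z$.

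It remains to write $R=1-\sum\omega^--\Delta(u'')$ as a subsum of the remaining $\Delta(u)$. By the choice of $u'$, the number $R$ lies between $0$ and their full sum. List the remaining words in order of non-increasing weight. Given such a word $u$, consider the words $vu$, where $v$ is a non-empty product of words of level $k-1$ in $\A_{k-1}$. They have smaller weights than $u$, with total $(\eps_k^{-1}-1)\widetilde\omega(u)$. At most two of them have been removed. Since
\[
(1-\lambda)\widetilde\omega\le\Delta\le(1-\lambda)\lambda^{-1}\widetilde\omega,
\]
the hypothesis on $\eps_k$ shows that each $\Delta(u)$ is at most the sum of the later terms.

Go through the list, and include a term whenever the partial sum stays at most $R$. By induction, the deficit never exceeds the sum of the terms not yet examined. So the resulting subsum is $R$.
\end{proof}

Put $M_k=\sum_{u\in\A_k}\omega_k(u)\|u\|$. Then $M_0<\infty$, and Wald's identity gives $M_k\le M_{k-1}/(\lambda_k\eps_k)$. We fix $n_k$ so large that Lemma \ref{round} applies, that
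\begin{equation}\label{small}
k\gamma_k^{-3}\,\eps_k\,\Phi\Big(\frac{M_{k-1}}{\lambda_k\eps_k}\Big)\le2^{-k},
\end{equation}
and that the following implication holds for all real $t$:
\begin{equation}\label{arith}
\sum_{\substack{u\in\A_{k-1}\\ \kappa(u)=k-1}}\omega_{k-1}(u)\,\big|\omega_{k-1}(u)^{it}-1\big|^2\le2\eps_k
\quad\Longrightarrow\quad\big|\lambda_{k-1}^{it}-1\big|\le\frac{L_{k-1}}{L_k}.
\end{equation}
Condition \eqref{small} holds for large $n_k$ because $\Phi(s)=o(s)$. For \eqref{arith}, express $\lambda_{k-1}$ as a product of integer powers of finitely many values of $\omega_{k-1}$. For large $n_k$ the words involved have level $k-1$. The left side of \eqref{arith} then bounds $|\lambda_{k-1}^{it}-1|$ by a fixed multiple of $\sqrt{\eps_k}$. This completes the recursive choices.

Consider the Markov chain which, in state $k$, writes a word $u\in\A_k$ with probability $\omega_k(u)$ and moves to state $\kappa(u)$. Let $\nu_k$ be the law of the infinite word written from the initial state $k$, and put $\nu=\nu_0$. The chain leaves each state almost surely. Stopping it at the first letter that is at least $n_k$, we obtain
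\begin{equation}\label{blocks}
\nu_k=\sum_{u\in\A_k}\omega_k(u)\,u\nu_{\kappa(u)},\qquad
\nu=\sum_{u\in\A_k}\nu[u]\,u\nu_{\kappa(u)} .
\end{equation}
The same formula holds for $\nu_{k-1}$ with the coefficients $\widetilde\omega_k(u)$. Lemma \ref{round} therefore gives
\[
\gamma_k\nu\le\nu_k\le\gamma_k^{-1}\nu .
\]
In particular, $i\nu$ is equivalent to $\nu|_{[i]}$ for each letter $i$.

\begin{proposition}\label{step}
There is a probability measure $\mu$ on the non-empty words in $\N$, positive on every letter, such that $\mu*\nu=\nu$ and $\sum_w\mu(w)\Phi(\|w\|)<\infty$.
\end{proposition}

\begin{proof}
By \eqref{blocks},
\begin{equation}\label{split}
\nu_k=\gamma_k\nu+\sum_{u\in\A_k}\big(\omega_k(u)-\gamma_k\nu[u]\big)\,u\nu_{\kappa(u)},
\end{equation}
and all the coefficients are non-negative. Generate a word as follows. First write a letter $i$ with probability $\omega_0(i)$, and enter state $\kappa(i)$. In state $k$, stop with probability $\gamma_k$. Otherwise append a word $u\in\A_k$, with probability $\omega_k(u)-\gamma_k\nu[u]$, and enter state $\kappa(u)$.

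Once state $k$ has been entered, the expected number of moves made in it is at most $\gamma_k^{-1}$. For $j<k$, Lemma \ref{round} gives
\[
\omega_{j+1}\{\kappa\ge k\}\ge\lambda_{j+1}\,\widetilde\omega_{j+1}\{\kappa\ge k\}\ge\lambda_{j+1}\,\omega_j\{\kappa\ge k\}.
\]
Hence $\omega_j\{\kappa\ge k\}\le\eps_k/\gamma_k$ for $j<k$. The probability of ever reaching a state $\ge k$ is therefore at most
\[
\sum_{j<k}\gamma_j^{-1}\omega_j\{\kappa\ge k\}\le k\gamma_k^{-2}\eps_k\le2^{-k}.
\]
So the procedure stops almost surely. Let $\mu$ be the law of the final word. Then $\mu(i)\ge\omega_0(i)\gamma_{\kappa(i)}>0$.

Start from $\nu=\sum_i\omega_0(i)\,i\nu_{\kappa(i)}$, and substitute \eqref{split} repeatedly in the terms that have not stopped. The mass of those terms tends to zero, which gives $\nu=\mu*\nu$. Finally, subadditivity, Jensen's inequality and \eqref{small} give
\[
\sum_w\mu(w)\Phi(\|w\|)\le\Phi(M_0)+\sum_{k\ge1}k\gamma_k^{-3}\eps_k\Phi(M_k)\le\Phi(M_0)+1 .\qedhere
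\]
\end{proof}

Thus $\nu$ is the hitting measure of $\mu$. Since $|w|\le\|w\|$ and $\Phi\ge\log$, Theorem \ref{FT} applies. We may therefore take $(X,m)=(\N^\N,\nu)$.

\begin{proposition}\label{Tinv}
For this measure, $T(H^\infty_\mu)=Q$.
\end{proposition}

\begin{proof}
Almost every $b$ has a unique prefix $u_k(b)\in\A_k$. The ratio $\nu[u_{k+1}(b)]/\nu[u_k(b)]$ is a possibly empty product of values of $\omega_k$. So for $t\in Q$ the sequence $\nu[u_k(b)]^{-it}$ is eventually constant. Call its limit $f(b)$. If $j$ is a letter and $k>\kappa(j)$, then $u_k(jb)=ju_k(b)$, and \eqref{blocks} gives
\[
c(j,b)=\log\frac{\nu[u_k(b)]}{\nu[u_k(jb)]}.
\]
Hence $f(jb)=e^{itc(j,b)}f(b)$, and $t\in T(H^\infty_\mu)$ by (M1).

Conversely, let $t$ and $f$ be as in (M1). Put
\[
f_k=f\cdot(d\nu_k/d\nu)^{-it},\qquad a_k=\int f_k\,d\nu_k .
\]
For $u\in\A_k$, the two identities in \eqref{blocks} give
\[
f_k(ub)=\omega_k(u)^{-it}f_{\kappa(u)}(b),\qquad f(ub)=\nu[u]^{-it}f_{\kappa(u)}(b).
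\]
By the second formula, the mean of $f$ over $[u]$ has modulus $|a_{\kappa(u)}|$. The partitions $\{[u]:u\in\A_k\}$ increase to the Borel $\sigma$-algebra, and
\[
\nu\{b:\kappa(u_k(b))>k\}\le\eps_{k+1}/\gamma_k\longrightarrow0 .
\]
Since $|f|=1$, martingale convergence shows that $|a_k|\to1$.

By the first formula, $a_k=\sum_{u\in\A_k}\omega_k(u)^{1-it}a_{\kappa(u)}$. So for large $k$,
\[
\Big|1-\sum_{u\in\A_k,\ \kappa(u)=k}\omega_k(u)^{1-it}\Big|\le\frac{\eps_{k+1}}{|a_k|}\le2\eps_{k+1}.
\]
The real part of the expression inside the modulus is
\[
\eps_{k+1}+\frac12\sum_{u\in\A_k,\ \kappa(u)=k}\omega_k(u)\big|\omega_k(u)^{it}-1\big|^2 .
\]
Thus \eqref{arith} yields $|e^{itL_k}-1|\le L_k/L_{k+1}$ for all large $k$.

Write $e^{itL_k}=e^{i\alpha_k}$ with $|\alpha_k|\le\pi$. For large $k$ we have $|\alpha_k|\le\frac\pi2L_k/L_{k+1}$, and therefore $\alpha_{k+1}=(L_{k+1}/L_k)\alpha_k$. The sequence $(\alpha_k)$ is bounded and $L_{k+1}/L_k\ge2$, so $\alpha_k=0$ for large $k$. This means that $t\in Q$.
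\end{proof}

\begin{theorem}\label{zero}
For every $\HH$, $Q$ and $\Phi$ as in Theorem \ref{B}, there is a measure $\mu$ satisfying the moment bound of that theorem, such that $H^\infty_\mu$ is of type $III_0$ and $T(H^\infty_\mu)=Q$.
\end{theorem}

\begin{proof}
Take $\mu$ from Proposition \ref{step}. The $T$ invariant of a factor of type $III_\lambda$ with $\lambda>0$ is cyclic or trivial. So Theorem \ref{factor} and Proposition \ref{Tinv} show that the type is $III_0$.

If $\mu(w)\ge4^{-\|w\|}$, then $\Phi(-\log\mu(w))\le2\Phi(\|w\|)$. There are at most $2^n$ words with $\|w\|=n$. Hence the other words contribute at most a constant multiple of
\[
\sum_{\mu(w)<4^{-\|w\|}}\mu(w)^{3/4}\le\sum_n2^n4^{-3n/4}<\infty
\]
to $\sum_w\mu(w)\Phi(-\log\mu(w))$. This sum is therefore finite.

Finally, transfer $\mu$ to $\Theta$ by the prefix code $i\mapsto1^{i-1}2$, which turns $\|w\|$ into word length. Corollary \ref{recode} completes the proof.
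\end{proof}

\section{A factor that does not occur}

We now answer Question \ref{Q}. The obstruction is that the cocycle $c(w_n,b)$ is asymptotically determined by the word $w_n$ alone. This forces two independent points of the flow of weights to recur at comparable times.

\begin{proposition}\label{conc}
For every non-elementary $\mu$,
\[
\PP\big(d_n-2\log d_n\le c_n\le d_n\big)\longrightarrow1 .
\]
\end{proposition}

\begin{proof}
Take $K$ and $N_K$ from Lemma \ref{mult}. Let $\mathcal E$ be the set of admissible pairs $(w,b)$ with $b\in K$, $d:=-\log U(w)\ge1$ and $p(w,b)<d^{-2}$. Consider such a pair with $c(w,b)\in[j,j+1)$, where $j\in\Z$. If $j\ge1$, then $d\ge j$, so $p(w,b)\le j^{-2}$. If $j\le0$, then $p(w,b)\le e^{j+1}$. By \eqref{count},
\[
\sum_n\PP\big((w_n,b_n)\in\mathcal E\big)\le N_K\Big(\sum_{j\ge1}j^{-2}+\sum_{j\le0}e^{j+1}\Big)<\infty .
\]
Since $d_n\to\infty$, it follows that $\limsup_n\PP(p_n<d_n^{-2})\le\delta$. As $\delta$ is arbitrary, \eqref{green} gives the result.
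\end{proof}

Let $Z=\{0,1\}^\N$ carry the product measure $\beta$ with $\beta(z_j=0)=1/(j+1)$. This measure has no atoms, and the odometer $z\mapsto z+1$ is non-singular and ergodic for it. Let $(Y_0,\theta)$ be the special flow over the odometer with ceiling function
\[
\sum_{j\ge1}\big((z+1)_j-z_j\big)10^j\ \ge\ 10 .
\]
This flow is properly ergodic. By Krieger's theorem \cite{Kr}, it is the flow of weights, oriented as in (M3), of an injective factor $M$ of type $III_0$ with separable predual.

\begin{theorem}\label{omit}
The factor $M$ is not isomorphic to $H^\infty_\mu$ for any $\HH$ and any $\mu$.
\end{theorem}

\begin{proof}
If $\tau>0$ and $\theta_\tau z=\tilde z$ with $z,\tilde z\in Z$, then $\tau=\sum_j(\tilde z_j-z_j)10^j$. Looking at the last index where $z$ and $\tilde z$ differ, we see that every positive return time of $z$ to the base lies in
\begin{equation}\label{returns}
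\bigcup_{j:\ z_j=0}\Big[\tfrac89\,10^j,\ \tfrac{10}9\,10^j\Big].
\end{equation}

Suppose that $M\cong H^\infty_\mu$. By Remark \ref{elementary}, $\mu$ is non-elementary. We obtain a map $y:X\to Y_0$ satisfying \eqref{ymap}. Write $y(b)=\theta_{h(b)}z(b)$, where $z(b)\in Z$ and $h(b)$ is the height above the base. The flow saturation of a $\beta$-null set is null. Hence the law of $z(b)$ under $\nu$ is absolutely continuous with respect to $\beta$.

Let $b,b'$ be independent with law $\nu$, and independent of the walk. By \eqref{ymap},
\[
\tau_n=h(b)+c(w_n,b)-h(w_nb)
\]
is a return time of $z(b)$ to the base. The pair $(w_n,b)$ has the same law as $(w_n,b_n)$, and $w_nb$ has law $\nu$. So Proposition \ref{conc} gives $\tau_n/d_n\to1$ in probability. The same holds for the times $\tau_n'$ defined from $b'$. Along a subsequence, we thus have $\tau_n\to\infty$ and $\tau_n/\tau_n'\to1$ almost surely.

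By \eqref{returns}, almost surely $z(b)_j=z(b')_j=0$ for infinitely many $j$. But $\sum_j(j+1)^{-2}<\infty$, so this event is null for $\beta\otimes\beta$ by the Borel--Cantelli lemma. This is a contradiction.
\end{proof}

\section{Full support and free groups}

In this last section we enlarge the support of the measure from Section 6 without changing its boundary. This completes Theorem \ref{B} and proves Theorem \ref{D}. The recursive choice of convolution kernels follows the idea used by Kaimanovich and Vershik \cite{KV} to construct Liouville measures on amenable groups. The first inequality in Lemma \ref{kernel} is a form of Jaworski's strong approximate transitivity \cite{Ja}.

Let $\Gamma$ be either $\Lambda$ or $F_d$, and let $\partial\Gamma$ be its space of infinite reduced words. Fix a generator $a$. Let $\mathcal C$ be the set of reduced words that do not begin with $a^{-1}$ and that contain the letter $a$ exactly once, at the end. Concatenations of such words are reduced, and $\mathcal C$ is countably infinite. It freely generates a monoid $\Sigma$, whose non-trivial elements are the reduced words that end with $a$ and do not begin with $a^{-1}$.

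Identify $\mathcal C$ with $\N$. The measures $\mu$ and $\nu$ of Proposition \ref{step} then live on $\Sigma\subset\Gamma$ and on $\mathcal C^\N\subset\partial\Gamma$. Let $m=\sum_{v\in\Gamma}m_v\,v\nu$, with positive summable weights $m_v$.

Two points of $\mathcal C^\N$ have a common tail as words in the generators exactly when they have a common tail as words in $\mathcal C$. Hence $m|_{\mathcal C^\N}\sim\nu$. Moreover, the orbit relation of $(\partial\Gamma,m)$ restricts on $\mathcal C^\N$ to the relation of Section 6, and $\mathcal C^\N$ meets almost every orbit. This orbit relation is therefore ergodic of type $III_0$, with $T$ invariant $Q$.

In what follows, norms of measures and of elements of $\ell^1(\Gamma)$ are total variation norms.

\begin{lemma}\label{kernel}
Let $\rho$ be a probability measure on $\Gamma$, let $E\subset\ell^1(\Gamma)$ be finite, and let $\eps>0$. There is a probability measure $\sigma$ on $\Gamma$ such that
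\[
\|\sigma*\rho*\nu-\nu\|<\eps,\qquad\|f*\sigma\|\le\|f*\nu\|+\eps\quad(f\in E).
\]
\end{lemma}

\begin{proof}
Put $\mu_N=\frac1N\sum_{n=1}^N\mu^{*n}$. Let $z_q=a^q$ if $\Gamma=F_d$, and let $z_q$ be the identity if $\Gamma=\Lambda$. For $v\in\Gamma$ and $\zeta\in\mathcal C^\N$, we have $z_qv\zeta\in\mathcal C^\N$ for all large $q$. So for large $q$, the measure $\delta_{z_q}*\rho*\nu$ is within $\eps/2$ of a probability measure $\psi\ll\nu$. The density of $\mu_N*\psi$ with respect to $\nu$ is
\[
\EE\Big[\frac1N\sum_{n=1}^N\frac{d\psi}{d\nu}(b_n)\ \Big|\ b_0\Big].
\]
It tends to $1$ in $L^1$ by the ergodic theorem. Thus $\sigma=\mu_N*\delta_{z_q}$ satisfies the first inequality for large $N$.

For the second inequality it suffices to show that
\begin{equation}\label{reiter}
\limsup_N\|f*\mu_N\|\le\|f*\nu\|\qquad(f\in\ell^1(\Gamma)).
\end{equation}
Suppose first that $f\in\ell^1(\Sigma)$. Choose $h_N$ in the unit ball of $\ell^\infty(\Sigma)$ with $\langle h_N,f*\mu_N\rangle=\|f*\mu_N\|$. Every weak$^*$ cluster point $h$ of the functions $v\mapsto\sum_w\mu_N(w)h_N(vw)$ is harmonic and has norm at most one. Theorem \ref{FT} gives $|\langle h,f\rangle|\le\|f*\nu\|$, which proves \eqref{reiter} in this case.

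For general $f$, put $f'=\delta_{z_q}*f*\mu^{*n}$. For fixed $v$ and $q$, the words $z_qvw_n$ converge to $z_qvb_0$ and eventually end with $a$. So the mass of $f'$ outside $\Sigma$ is arbitrarily small if first $q$ and then $n$ are large. We also have $\|f'*\nu\|=\|f*\nu\|$, and $\|f'*\mu_N\|-\|f*\mu_N\|\to0$ as $N\to\infty$. Hence \eqref{reiter} follows from the first case.
\end{proof}

\begin{theorem}\label{full}
There is a fully supported probability measure $\mu'$ on $\Gamma$ whose Poisson boundary is $\partial\Gamma$, with a hitting measure equivalent to $m$. Consequently the boundary is of type $III_0$, with $T$ invariant $Q$. For $\Gamma=\Lambda$ the same holds for the factor $H^\infty_{\mu'}$.
\end{theorem}

\begin{proof}
Let $(f_i)_{i\ge0}$ be dense in $\ell^1(\Gamma)$, and let $\sigma_0$ be a fully supported probability measure. Given $\sigma_0,\dots,\sigma_k$, put
\[
\eta_k=\sum_{j\le k}2^{-j-1}\sigma_j,\qquad\rho_k=2^{-k-1}\sum_{n\ge0}\eta_k^{*n},\qquad\psi_k=\rho_k*\nu .
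\]
Then $\rho_k$ is a probability measure, and $\psi_k-\eta_k*\psi_k=2^{-k-1}\nu$. Choose $\sigma_{k+1}$ by Lemma \ref{kernel}, with
\[
\rho=\rho_k,\qquad E=\{f_i*\rho_j:i,j\le k\},\qquad\eps=2^{-k}.
\]
Finally, put $\mu'=\sum_{k\ge0}2^{-k-1}\sigma_k$.

Subtracting the equations for $\psi_k$ and $\psi_{k+1}$ gives
\[
\psi_k-\psi_{k+1}=\rho_{k+1}*(\nu-\sigma_{k+1}*\psi_k),
\]
and the right side has norm less than $2^{-k}$. So $\psi_k$ converges in norm to a probability measure $\nu'\ll m$ with $\mu'*\nu'=\nu'$. Since $\mu'$ has full support, $v\nu'\ll\nu'$ for all $v$. As $\sigma_{k+1}*\nu'\to\nu$ in norm, we get $\nu\ll\nu'$. Hence $\nu'\sim m$.

The $\mu'$-walk converges to $\partial\Gamma$, and its hitting measure is the unique stationary measure. For $F_d$ this is classical; see \cite{Ka}. So $\nu'$ is the hitting measure.

It remains to show that every bounded $\mu'$-harmonic function $h$ is a Poisson integral over $\partial\Gamma$. Write
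\[
\mu'=\eta_k+2^{-k-1}\bar\sigma_k,\qquad\bar\sigma_k=\sum_{j>k}2^{k-j}\sigma_j .
\]
Iterating the identity $\langle h,f\rangle=\langle h,f*\mu'\rangle$ on the $\eta_k$ part yields $\langle h,f\rangle=\langle h,f*\rho_k*\bar\sigma_k\rangle$. For $k\ge i$, the choice of the $\sigma_j$ now gives
\[
|\langle h,f_i\rangle|\le\|h\|_\infty\big(\|f_i*\psi_k\|+2^{-k}\big).
\]
Letting $k\to\infty$, we obtain $|\langle h,f\rangle|\le\|h\|_\infty\|f*\nu'\|$ for all $f\in\ell^1(\Gamma)$. By the Hahn--Banach theorem, there is $\phi\in L^\infty(\nu')$ with $h(v)=\int\phi\,d(v\nu')$ for all $v$. Thus $(\partial\Gamma,\nu')$ is the Poisson boundary. The assertion about $H^\infty_{\mu'}$ follows from the description in Section 3.
\end{proof}

\end{document}
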